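\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{algo}[thm]{Algorithm}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\gf}{\mathsf{GF}}
\newcommand{\gfm}{\mathsf{GF}^{\mathrm{mod}}}
\newcommand{\gnm}{\mathsf{GN}^{\mathrm{mod}}}
\newcommand{\gptwo}{\mathsf{GP}^2}
\newcommand{\EXP}{\mathsf{EXP}}
\newcommand{\TEXP}{2\text{-}\mathsf{EXP}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\code}{\operatorname{code}}
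\newcommand{\word}{\operatorname{word}}
\newcommand{\face}{\operatorname{face}}

\title{On guarded fragment logic with modulo counting\\ in every arity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the guarded fragment, with equality and relations of arbitrary arity, extended with quantifiers that count modulo an integer. We prove that its finite satisfiability problem is $\TEXP$-complete, as it is without counting. The same bound holds for guarded negation logic with modulo counting. Every other Presburger quantifier makes the guarded fragment undecidable, so we obtain a complete classification. Parity quantifiers can even be added with no guards at all. The upper bound comes from a type elimination algorithm that solves linear equations, and from a construction of finite covers that preserve all counts modulo a given integer.
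\end{abstract}

\section{Introduction}

This paper is about the guarded fragment $\gf$~\cite{ANB98} extended with modulo counting, a logic that we denote by $\gfm$. It has equality, any number of variables and relations of any arity. It can state, for example, that ``every red pair extends to an odd number of blue triples, and the number of blue triples that start at any given element is $2$ modulo $3$.''

Arithmetic in the guarded fragment is well understood when there are two variables. Bednarczyk et al.~\cite{BOPT21} introduced local Presburger quantifiers, which impose linear inequalities and congruences on the neighbours of an element, and proved that the resulting logic $\gptwo$ is decidable. Lu and Tan~\cite{LT24}, and independently Bednarczyk and Fiuk~\cite{BF22}, showed that its satisfiability problem is $\EXP$-complete. Benedikt, Lu and Tan~\cite{BLT25} did the same for finite satisfiability. For three variables the known results are negative: $\gf$ becomes undecidable with functionality statements~\cite{Gra99} and with percentage quantifiers~\cite{BOPT21}. These results do not cover congruences, and to our knowledge it was not known whether $\gf$ stays decidable even with a guarded parity quantifier.

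We determine exactly which Presburger quantifiers the full guarded fragment admits. All results are about finite structures, where every count has a residue.
\begin{itemize}
\item Finite satisfiability of $\gfm$ is $\TEXP$-complete, and $\EXP$-complete for bounded arity. It is also $\TEXP$-complete for $\gnm$, an extension of guarded negation logic~\cite{BCS15} that can count the matches of an arbitrary quantifier-free formula around a guarded tuple (Theorem~\ref{thm:main}).
\item A Presburger quantifier keeps $\gf$ decidable if and only if it is a Boolean combination of congruences and emptiness tests (Theorem~\ref{thm:dichotomy}).
\item If all moduli are powers of one prime, then $\gf$ stays decidable with \emph{unguarded} modulo counting, nested in any way (Theorem~\ref{thm:unguarded}).
\end{itemize}

The algorithm is a type elimination procedure~\cite{Pra79}. As in~\cite{LT24}, a type is discarded when a linear system attached to it has no solution. The difficulty is to show that the surviving types yield a finite model. With two variables, the counts at different elements interact only through single edges. In higher arity, one tuple is counted by all its subtuples at once. Moreover, the usual way to obtain finite models of guarded sentences is to pass to a cover, and this multiplies the counts by uncontrolled factors.

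We proceed in two steps. First we glue the types into a finite simplicial complex in which all counts are right, provided that only tuples inside a face are counted. A general tuple need not lie in a face, and it may form a short cycle. The second step passes to a finite cover whose local degrees are all $1$ modulo $m$, and in which each kind of short cycle occurs a multiple of $m$ times.

\paragraph*{Other related work.}
Periodic counting is decidable for two-variable logic~\cite{BKT20} and for the fluted fragment~\cite{Koj25}, neither of which contains $\gf$. Benedikt et al.~\cite{BLPT26} recently extended $\gptwo$ with global Presburger constraints, again with two variables.

Finite covers that remove short cycles were built by Hodkinson and Otto~\cite{HO03}, Otto~\cite{Ott12}, and B\'ar\'any, Gottlob and Otto~\cite{BGO14}. Our covers follow an idea from~\cite{HO03} and from Hubi\v{c}ka, Kone\v{c}n\'y and Ne\v{s}et\v{r}il~\cite{HKN22}: give each vertex a coordinate for each obstruction through it. Iterating such a construction is also taken from~\cite{HKN22}. The equations that we place on the coordinates are those of Tseitin~\cite{Tse68}, familiar from~\cite{CFI92}. What is new is the control of degrees and of cycle counts modulo $m$. Our use of signed weights is in the spirit of integral designs~\cite{GJ73,Wil73}. The proof of Theorem~\ref{thm:unguarded} uses the observation of Kolaitis and Kopparty~\cite{KK13} that quantifiers modulo a prime reduce to counting substructures.

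\paragraph*{Organisation.}
Section~\ref{sec:arith} contains two arithmetical lemmas, and Section~\ref{sec:logic} defines the logics. The covers are constructed in Section~\ref{sec:covers}. Section~\ref{sec:main} gives the algorithm and proves the main theorem. Section~\ref{sec:other} treats unguarded counting and the remaining Presburger quantifiers. Section~\ref{sec:conclusion} lists open questions.

\section{Presburger arithmetic}
\label{sec:arith}

We write $[n]$ for $\{1,\ldots,n\}$ and $\equiv_d$ for congruence modulo $d$. Given $m\geq 2$ and $n,n'\in\bbN$, we write $n\approx n'$ if $n\equiv_m n'$ and the two numbers are both zero or both positive. This equivalence is preserved by sums and products, and each class has one member in $\{0,\ldots,m\}$.

\paragraph*{Modular relations.}
A \emph{Presburger relation} is a set $Q\subseteq\bbN^n$ definable in $(\bbN,+,\leq)$. By Presburger's quantifier elimination theorem, it is a Boolean combination of linear inequalities and linear congruences. We call $Q$ \emph{modular} if, for some $d\geq1$, membership in $Q$ depends only on the residues of the coordinates modulo $d$ and on which coordinates are zero. A \emph{line} of $Q$ is a set $S\subseteq\bbN$ obtained by fixing all coordinates but one.

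\begin{lem}
\label{lem:line}
A Presburger relation that is not modular has a line $S$ with the following property for some $r\geq1$. If $n_1,\ldots,n_r$ are positive integers, and $\sum_{i\in I}n_i\in S\Leftrightarrow |I|\in S$ for every $I\subseteq[r]$, then $n_1=1$.
\end{lem}
\begin{proof}
Write the relation without quantifiers and let $d$ be a common multiple of the moduli. Every line is eventually periodic with period $d$. As the relation is not modular, some line $S$ contains exactly one of $t$ and $t+d$ for some $t\geq1$. Take the largest such $t$ for $S$, and let $r=t+d^2$.

Among $n_{t+1},\ldots,n_r$ there are $d$ numbers with the same residue modulo $d$. Their sum $u$ is a multiple of $d$. Let $s=n_1+\cdots+n_t$. Then $s\in S\Leftrightarrow t\in S$, and $s+u\in S\Leftrightarrow t+d\in S$. So $S$ contains exactly one of $s$ and $s+u$. The choice of $t$ gives $s\leq t$, and hence $n_1=1$.
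\end{proof}

\paragraph*{Signed words.}
The next lemma will let us give distinct names to the elements of a tuple, in a way that survives the deletion of an element.

\begin{lem}
\label{lem:words}
Let $L$ be a finite alphabet with at least $k(k+1)/2$ letters. There is a function $\mu$ from words of length at most $k$ to $\bbZ$ that is $1$ on the empty word, is $0$ on words with a repeated letter, and satisfies
\[
\sum_{c\in L}\mu(ucv)=\mu(uv)\qquad\text{whenever } |uv|<k.
\]
\end{lem}
\begin{proof}
Choose distinct letters $c_{j,i}$ for $1\leq i\leq j\leq k$. For $I\subseteq[j]$ and a word $w$ of length $j-|I|$, let $s_{j,I}(w)$ be the word of length $j$ that has $c_{j,i}$ at each position $i\in I$ and has $w$ in the other positions. Extend $s_{j,I}$ linearly to formal sums of words. Let $\mu_0$ be the empty word, and let
\[
\mu_j=\sum_{\emptyset\neq I\subseteq[j]}(-1)^{|I|+1}\,s_{j,I}(\mu_{j-|I|}).
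\]
By induction, the words in $\mu_j$ use only letters $c_{j',i}$ with $j'\leq j$ and repeat none of them.

Let $\partial_i$ delete position $i$. We show $\partial_i\mu_j=\mu_{j-1}$ by induction on $j$. Suppose $I\neq\emptyset$ and $i\notin I$. The induction hypothesis gives $\partial_i s_{j,I}(\mu_{j-|I|})=\partial_i s_{j,I\cup\{i\}}(\mu_{j-|I|-1})$, so the terms for $I$ and $I\cup\{i\}$ cancel. Only $I=\{i\}$ remains, and it contributes $\mu_{j-1}$. Now let $\mu(w)$ be the coefficient of $w$ in $\mu_{|w|}$.
\end{proof}

\section{Guarded logics with modulo counting}
\label{sec:logic}

Vocabularies are relational, and nullary predicates are allowed. An \emph{atom} is a formula $R(\bar x)$, $x=y$ or $\top$. For a tuple $\bar y$ of distinct variables, the \emph{counting term} $\#_{\bar y}[\varphi]$ denotes the number of values of $\bar y$ that satisfy $\varphi$. It binds $\bar y$, and $\varphi$ is its \emph{body}. A \emph{congruence} is a formula
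\[
\cP\quad:=\quad\sum_{i=1}^n\lambda_i\cdot\#_{\bar y_i}[\varphi_i]\ \equiv_d\ \delta,
\]
where $\lambda_i,\delta\in\bbZ$ and $d\geq1$ are written in binary. A \emph{quantifier-free} formula has neither quantifiers nor counting terms.

\paragraph*{The guarded fragment.}
Let $\cQ$ be a set of Presburger relations. The logic $\gf(\cQ)$ contains the atoms and is closed under Boolean connectives and under the constructs
\[
\exists\bar y\,(\alpha\wedge\varphi)\qquad\text{and}\qquad
Q\big(\#_{\bar y_1}[\alpha_1\wedge\varphi_1],\ldots,\#_{\bar y_n}[\alpha_n\wedge\varphi_n]\big)\quad\text{for }Q\in\cQ.
\]
Here the \emph{guard} $\alpha$ is an atom that contains $\bar y$ and all free variables of $\varphi$, and likewise for each $\alpha_i$. We also call $\alpha\wedge\varphi$ the body of the existential quantifier. The logic $\gfm$ is obtained by taking all congruences as the second construct.

\paragraph*{Guarded negation.}
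The formulas of $\gnm$ are given by the grammar
\[
\varphi\quad::=\quad\alpha\ \mid\ \varphi\wedge\varphi\ \mid\ \varphi\vee\varphi\ \mid\ \exists x\,\varphi\ \mid\ \alpha\wedge\neg\varphi\ \mid\ \alpha\wedge\cP.
\]
In the last two cases, the atom $\alpha$ must contain all free variables of $\varphi$ or of the congruence $\cP$. Atoms and formulas of these two forms are called \emph{basic}. The bodies in $\cP$ are arbitrary Boolean combinations of basic formulas. Without the last case, this is the guarded negation fragment of~\cite{BCS15}.

The counted variables in $\gnm$ need no guard. For instance, the following formula says that $(x,y)$ is an edge that lies on an odd number of closed walks of length four:
\[
E(x,y)\ \wedge\ \#_{u,v}[E(y,u)\wedge E(u,v)\wedge E(v,x)]\equiv_2 1 .
\]

\paragraph*{Normal form.}
A sentence is in \emph{normal form} if it is
\begin{equation}
\label{eq:nf}
\Psi\quad:=\quad\bigwedge_{i=1}^{\ell}\ \forall\bar x_i\ (\alpha_i\to\xi_i),
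\end{equation}
where $\alpha_i$ is an atom whose variables are exactly $\bar x_i$, and $\xi_i$ has its free variables among $\bar x_i$ and is a Boolean combination of
\begin{itemize}
\item atoms,
\item formulas $\exists\bar y\,\beta$, where $\beta$ is built from atoms by $\wedge$ and $\vee$, and
\item congruences over terms $\#_{\bar y}[\beta]$, where $\beta$ is quantifier-free.
\end{itemize}
We assume that $\bar y$ is disjoint from $\bar x_i$, and we call the formulas $\beta$ the \emph{matrices} of $\Psi$. The \emph{width} of $\Psi$ is the least $k\geq1$ that bounds all arities and the lengths of all tuples $\bar x_i$ and $\bar x_i\bar y$. For sentences in normal form we admit the empty structure. It can be excluded by the conjunct $\top\to\exists y\,y=y$.

\begin{lem}
\label{lem:nf}
Let $\cQ$ be a fixed finite set of modular relations. A sentence of $\gfm$, $\gf(\cQ)$ or $\gnm$ can be converted in polynomial time to a sentence in normal form that has a finite model if and only if the input has one. For $\gfm$ and $\gf(\cQ)$, every matrix is an atom, and the width is at most $2w$ when the input has arity at most $w\geq2$.
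\end{lem}
\begin{proof}
To \emph{name} a formula $\alpha\wedge\theta$, where $\alpha$ has variables $\bar z$, means to replace it with a fresh atom $P(\bar z)$ and to add the conjuncts
\[
\forall\bar z\,(P(\bar z)\to\alpha)\qquad\text{and}\qquad\forall\bar z\,\big(\alpha\to(P(\bar z)\leftrightarrow\theta)\big).
\]
For $\gfm$ and $\gf(\cQ)$, name all bodies, innermost first. A modular relation applied to terms $\#_{\bar y}[P]$ can then be written as a Boolean combination of formulas $\exists\bar y\,P$ and $\#_{\bar y}[P]\equiv_d\delta$.

For $\gnm$, name all subformulas $\alpha\wedge\neg\varphi$ and $\alpha\wedge\cP$, innermost first. When such a subformula is reached, the bodies in $\cP$ are quantifier-free, and $\varphi$ is existential positive and can be put in prenex form. At the end we also put the remaining sentence in prenex form.

In each case the remaining sentence $\xi$ becomes the conjunct $\top\to\xi$. Finally, rename the bound variables and exclude the empty structure.
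\end{proof}

\section{Covers that preserve counts}
\label{sec:covers}

Fix $k\geq1$ and $m\geq2$. A \emph{complex} $K$ is a finite set $V(K)$ of vertices with a family of subsets, called \emph{faces}, that is closed under subsets and contains $\emptyset$ and all singletons. A map into $V(K)$ \emph{spans a face} if its image is a face.

\begin{defi}
A map $\pi:V(K')\to V(K)$ is an \emph{$m$-cover} if the following hold.
\begin{itemize}
\item It maps every face of $K'$ injectively onto a face of $K$.
\item Let $\sigma'$ be a face of $K'$, and let $v\notin\pi(\sigma')$ be such that $\pi(\sigma')\cup\{v\}$ is a face. Then the number of $v'\in\pi^{-1}(v)$ for which $\sigma'\cup\{v'\}$ is a face is $1$ modulo $m$.
\end{itemize}
\end{defi}

A \emph{hole} of $K$ is a set $D$ of at most $k$ vertices of one of two kinds.
\begin{itemize}
\item $|D|\geq4$, and the two-element faces inside $D$ are exactly the edges of a cycle through $D$.
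\item $|D|\geq3$, and $D$ is not a face, but all its proper subsets are faces.
\end{itemize}
The \emph{facets} of $D$ are the maximal faces contained in $D$. In both cases there are exactly $|D|$ facets, and each has at least two vertices.

Let $Z$ be a set with $|Z|\leq k$, and let $h:Z\to V(K)$. The \emph{pattern} of $h$ is the set of statements that are true of $h$, among the following: ``$z=z'$'', which means $h(z)=h(z')$, and ``$\face(S)$'' for $S\subseteq Z$, which means that $h(S)$ is a face. We call $h$ \emph{cyclic} if its image contains a hole, and \emph{acyclic} otherwise. This depends only on the pattern, so we use the same words for patterns. Projecting $h$ along an $m$-cover can only enlarge its pattern.

\begin{thm}
\label{thm:cover}
For every complex $K_0$ there is a sequence of $m$-covers $K_t\to\cdots\to K_1\to K_0$ such that the following hold for all $X\subseteq Z$ with $|Z|\leq k$.
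\begin{enumerate}
\item[(a)] Every $h:Z\to V(K_t)$ projects to an acyclic map in some $K_i$.
\item[(b)] Let $r:X\to V(K_t)$ span a face, let $h_0:Z\to V(K_0)$ extend the projection of $r$, and let $\Pi$ be a cyclic pattern. The number of maps $h:Z\to V(K_t)$ that extend $r$, project to $h_0$ and have pattern $\Pi$ is divisible by $m$.
\end{enumerate}
\end{thm}

\paragraph*{One step of the construction.}
By Dirichlet's theorem there is a prime $q>k$ with $q\equiv_m1$. Thus every non-empty affine space of finite dimension over $\bbF_q$ has size $1$ modulo $m$.

Let $D$ be a hole of $K$, and let $b$ assign a value $b_F\in\bbF_q$ to each facet $F$ of $D$. A \emph{$b$-solution on $W\subseteq D$} consists of values $x_v(D,F)\in\bbF_q$, for $v\in W$ and facets $F\ni v$, such that
\[
\sum_{F\ni v}x_v(D,F)=0\quad\text{for } v\in W,
\qquad
\sum_{v\in F}x_v(D,F)=b_F\quad\text{for } F\subseteq W.
\]
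We call these the vertex equations and the facet equations. We speak of $0$-solutions and $1$-solutions when $b$ is constant.

Define a complex $K^+$ as follows. Its vertices are the pairs $(v,x_v)$, where $v\in V(K)$ and $x_v$ gives a value $x_v(D,F)$ for every hole $D\ni v$ and every facet $F\ni v$ of $D$, subject to the vertex equations. Its faces are the sets $\{(v,x_v):v\in\sigma\}$, where $\sigma$ is a face of $K$ and the $x_v$ form a $1$-solution on $\sigma\cap D$ for every hole $D$.

\begin{lem}
\label{lem:flow}
Let $D$ be a hole and $\sigma$ a face of $K$.
\begin{enumerate}
\item[(i)] There is no $1$-solution on $D$.
\item[(ii)] Every $0$-solution on $\sigma\cap D$ extends to a $0$-solution on $D$.
\item[(iii)] If $\sigma\subseteq W$ and $D\not\subseteq W$, then every $1$-solution on $\sigma\cap D$ extends to a $1$-solution on $W\cap D$.
\end{enumerate}
Moreover, the projection $K^+\to K$ is an $m$-cover.
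\end{lem}
\begin{proof}
For (i), the sum of all values would be $0$ by the vertex equations and $|D|$ by the facet equations, whereas $0<|D|<q$.

We claim that if $\sum_Fb_F=0$, then every $b$-solution on $\sigma\cap D$ extends to $D$. Consider the incidence graph between the vertices in $D\setminus\sigma$ and the facets not contained in $\sigma$. It is connected. Indeed, each such facet meets $D\setminus\sigma$. For a hole of the first kind, $D\setminus\sigma$ is a path or the whole cycle. For a hole of the second kind, any two vertices share a facet.

The unknown values sit on the edges of this bipartite graph, and their sum is prescribed at every node. The prescribed sums are $0$ on the side of the vertices. On the side of the facets they add up to $\sum_Fb_F-\sum_{v\in\sigma\cap D}\sum_{F\ni v}x_v(D,F)=0$. The two totals agree, so the system can be solved along a spanning tree, starting from the leaves. This proves the claim and (ii).

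For (iii), choose a facet $F_0\not\subseteq W$. Apply the claim with $b_{F_0}=1-|D|$ and $b_F=1$ for the other facets, and restrict the result to $W\cap D$.

Finally, a face $\sigma\cup\{v\}$ contains no hole. By (iii), the vectors $x_v$ that extend a given face over $\sigma$ form a non-empty affine space. So the projection is an $m$-cover.
\end{proof}

The point of the construction is that the number of lifts of a map, taken modulo $m$, is determined by patterns alone.

\begin{lem}
\label{lem:transfer}
Fix $X\subseteq Z$ with $|Z|\leq k$. There are numbers $T(\Pi',\Pi)\in\bbZ_m$, independent of $K$, with the following property. Let $h:Z\to V(K)$ have pattern $\Pi$, and let $r:X\to V(K^+)$ be a lift of $h|_X$ that spans a face. Then the number of lifts of $h$ that extend $r$ and have pattern $\Pi'$ is $T(\Pi',\Pi)$ modulo $m$. If $\Pi$ is acyclic, then $T(\Pi',\Pi)=0$ for $\Pi'\neq\Pi$. If $\Pi$ is cyclic, then no lift of $h$ has pattern $\Pi$.
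\end{lem}
\begin{proof}
A lift of $h$ is given by a vector $x_z$ for each $z\in Z$. For a set $\Gamma\subseteq\Pi$ of statements, let $N(\Gamma)$ be the number of lifts that extend $r$ and satisfy all of $\Gamma$. The statement $z=z'$ requires $x_z=x_{z'}$. The statement $\face(S)$ requires $x_z=x_{z'}$ for all $z,z'\in S$ with $h(z)=h(z')$, together with the equations of the facets contained in $h(S)$. All these conditions are affine. Hence $N(\Gamma)\equiv_m1$ if the system is solvable, and $N(\Gamma)=0$ otherwise.

The system splits into one subsystem for each hole $D$. If $D\not\subseteq h(Z)$, the subsystem is solvable by Lemma~\ref{lem:flow}(iii), with $x_z$ depending only on $h(z)$.

Suppose $D\subseteq h(Z)$. We claim that solvability does not change when the condition of extending $r$ is replaced by the weaker statement $\face(X)$. A solution of the weaker system gives a $1$-solution on $h(X)\cap D$. It differs from the one given by $r$ by a $0$-solution, which extends to a $0$-solution $g$ on $D$ by Lemma~\ref{lem:flow}(ii). Subtracting $g_{h(z)}$ from every $x_z$ with $h(z)\in D$ preserves all equations and makes the solution agree with $r$. This proves the claim.

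The holes inside $h(Z)$ and their weaker systems are determined, up to renaming, by $\Gamma$ and $\Pi$. So the residue of $N(\Gamma)$ depends only on $\Gamma$ and $\Pi$. The number of lifts that extend $r$ and have pattern exactly $\Pi'$ is
\[
\sum_{\Pi'\subseteq\Gamma\subseteq\Pi}(-1)^{|\Gamma\setminus\Pi'|}\,N(\Gamma),
\]
and its residue defines $T(\Pi',\Pi)$. If $\Pi$ is acyclic, then $N(\Gamma)\equiv_m1$ for all $\Gamma$, so the sum vanishes modulo $m$ unless $\Pi'=\Pi$. If $\Pi$ is cyclic, a lift with pattern $\Pi$ would give a $1$-solution on a hole, contrary to Lemma~\ref{lem:flow}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Let $K_{i+1}=K_i^+$ and $t=k^2+2^k+1$. The projections of a map $h:Z\to V(K_t)$ have patterns $\Pi_0\supseteq\cdots\supseteq\Pi_t$. There are fewer than $t$ statements, so $\Pi_i=\Pi_{i+1}$ for some $i$. By Lemma~\ref{lem:transfer}, this $\Pi_i$ is acyclic. This proves (a).

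For (b), group the maps by their sequence of patterns. Applying Lemma~\ref{lem:transfer} level by level, with the projections of $r$, shows that each non-empty group has size $\prod_jT(\Pi_{j+1},\Pi_j)$ modulo $m$. Its sequence contains an acyclic pattern, by (a), and ends in the cyclic pattern $\Pi$. So some acyclic $\Pi_j$ is followed by a different pattern, and the corresponding factor is $0$.
\end{proof}

\section{The finite satisfiability of \texorpdfstring{$\gfm$ and $\gnm$}{GFmod and GNmod}}
\label{sec:main}

In this section $\Psi$ is a sentence in normal form~\eqref{eq:nf} of width $k$, and $m\geq2$ is the least common multiple of $2$ and its moduli. Section~\ref{subsec:terms} introduces local models, and Section~\ref{subsec:local} turns them into models. Section~\ref{subsec:char} characterises finite satisfiability by linear systems. The algorithm and its analysis follow in Sections~\ref{subsec:algo} and~\ref{subsec:complexity}.

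\subsection{Terminology}
\label{subsec:terms}

\paragraph*{Counters.}
Let $\beta$ be a matrix in $\xi_i$ with bound variables $\bar y$. A \emph{counter} is a triple $\gamma=(\Phi,X,Y)$ obtained from such a matrix as follows: $X$ and $Y$ are disjoint sets of variables from $\bar x_i\bar y$, and $\Phi$ is a set of atoms of $\beta$ whose variables lie in $X\cup Y$. For $y\in Y$, let $\gamma^y$ be the counter $(\Phi,X\cup\{y\},Y\setminus\{y\})$.

Given a structure $\cA$ and $a:X\to A$, a \emph{match} of $\gamma$ over $a$ is an extension of $a$ to $X\cup Y$ that satisfies all atoms of $\Phi$. We write $\#\gamma(a)$ for the number of matches, and $ab$ for the extension of $a$ that sends $y$ to $b$.

The formula $\exists\bar y\,\beta$ holds at $a$ if and only if $\#(\Phi,\bar x_i,\bar y)(a)\neq0$ for some $\Phi$ that propositionally implies $\beta$. The term $\#_{\bar y}[\beta]$ is a fixed integer combination of the numbers $\#(\Phi,\bar x_i,\bar y)(a)$, because a Boolean function is a multilinear polynomial with integer coefficients. So $\xi_i$ can be evaluated from the atoms that hold at $a$ and the $\approx$-classes of these numbers.

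\paragraph*{Decorated structures.}
A \emph{decorated structure} is a structure together with a function $f_\gamma:A^X\to\{0,\ldots,m\}$ for every counter $\gamma=(\Phi,X,Y)$. Restrictions and embeddings are required to preserve these functions. The \emph{natural decoration} of a finite structure is the one with $f_\gamma(a)\approx\#\gamma(a)$.

\begin{defi}
\label{def:compatible}
A decorated structure is \emph{compatible with $\Psi$} if the following hold for all counters and assignments.
\begin{enumerate}
\item[(C1)] $f_{(\Phi,X,\emptyset)}(a)$ is $1$ if $a$ satisfies $\Phi$, and $0$ otherwise.
\item[(C2)] If $\Phi=\Phi_1\cup\Phi_2$, $X_1,X_2\subseteq X$, and $Y$ is the disjoint union of $Y_1$ and $Y_2$, then
\[
f_{(\Phi,X,Y)}(a)\approx f_{(\Phi_1,X_1,Y_1)}(a|_{X_1})\cdot f_{(\Phi_2,X_2,Y_2)}(a|_{X_2}).
\]
\item[(C3)] If $f_{\gamma^y}(ab)\neq0$, then $f_\gamma(a)\neq0$.
\item[(C4)] If $a$ satisfies $\alpha_i$, then $\xi_i$ is true at $a$ when it is evaluated as above with $f_\gamma$ in place of $\#\gamma$.
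\end{enumerate}
\end{defi}

The natural decoration of a finite model of $\Psi$ is compatible with $\Psi$, and so are all its restrictions.

\begin{defi}
\label{def:local}
A \emph{local model} is a complex $K$ in which every face carries a decorated structure compatible with $\Psi$, such that the following hold.
\begin{itemize}
\item The structure on a subface is the restriction of the structure on the face.
\item For every counter $\gamma=(\Phi,X,Y)$, every $y\in Y$ and every $a:X\to V(K)$ that spans a face,
\begin{equation}
\label{eq:sum}
f_\gamma(a)\ \approx\sum_{b\,:\ ab\text{ spans a face}}f_{\gamma^y}(ab).
\end{equation}
\end{itemize}
We write $\cA_K$ for the structure on $V(K)$ whose facts are those that hold on some face.
\end{defi}

If $K'\to K$ is an $m$-cover of a local model, then $K'$ becomes a local model when each face receives the structure of its image. Indeed, each summand of~\eqref{eq:sum} is repeated $1$ modulo $m$ times, and hence at least once. The projection is then a homomorphism from $\cA_{K'}$ to $\cA_K$.

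\subsection{From local models to models}
\label{subsec:local}

A graph is \emph{chordal} if it has no induced cycle of length at least four. A graph $H$ on $X\cup Y$ is \emph{admissible} for the counter $(\Phi,X,Y)$ if it is chordal, $X$ is a clique, and the variables of each atom of $\Phi$ form a clique. The complete graph is always admissible. For a local model $K$, let $N_{\gamma,H}(a)$ be the number of matches of $\gamma$ over $a$ in $\cA_K$ that map every clique of $H$ onto a face.

\begin{lem}
\label{lem:chordal}
If $H$ is admissible for $\gamma$ and $a$ spans a face, then $N_{\gamma,H}(a)\approx f_\gamma(a)$.
\end{lem}
\begin{proof}
We use induction on $|Y|$, where $\gamma=(\Phi,X,Y)$. The case $Y=\emptyset$ is (C1).

Otherwise let $Y_1$ be a connected component of the subgraph induced on $Y$. Let $X_1$ be the set of its neighbours in $X$, and let $\Phi_1$ consist of the atoms with a variable in $Y_1$. Put $\gamma_1=(\Phi_1,X_1,Y_1)$ and $\gamma_2=(\Phi\setminus\Phi_1,X,Y\setminus Y_1)$, and let $H_1,H_2$ be the subgraphs induced on their variables. Every clique of $H$ lies in $H_1$ or in $H_2$. Hence, with $a_1=a|_{X_1}$,
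\[
N_{\gamma,H}(a)=N_{\gamma_1,H_1}(a_1)\cdot N_{\gamma_2,H_2}(a).
\]
By (C2) and the induction hypothesis for $\gamma_2$, it suffices to treat $\gamma_1$.

Choose $y\in Y_1$ with as many neighbours in $X_1$ as possible. We claim that $y$ is adjacent to all of $X_1$. Suppose it misses $x$. Let $y=y_0,\ldots,y_s$ be a shortest path in $Y_1$ from $y$ to a neighbour of $x$. Every neighbour $x'\in X_1$ of $y$ is adjacent to $y_s$. Otherwise, if $y_j$ is the last neighbour of $x'$ on the path, then $x',y_j,\ldots,y_s,x$ is an induced cycle of length at least four. So $y_s$ has more neighbours in $X_1$ than $y$, a contradiction.

Thus $H_1$ is admissible for $\gamma_1^y$. Summing over those $b$ for which $a_1b$ spans a face, the induction hypothesis and~\eqref{eq:sum} give
\[
N_{\gamma_1,H_1}(a_1)=\sum_bN_{\gamma_1^y,H_1}(a_1b)\approx\sum_bf_{\gamma_1^y}(a_1b)\approx f_{\gamma_1}(a_1).\qedhere
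\]
\end{proof}

\begin{lem}
\label{lem:model}
If there is a local model, then $\Psi$ has a finite model.
\end{lem}
\begin{proof}
Let $K_0$ be a local model and apply Theorem~\ref{thm:cover}. Every $K_i$ is a local model. We show that in $\cA_{K_t}$,
\begin{equation}
\label{eq:true}
\#\gamma(a)\approx f_\gamma(a)\qquad\text{whenever $a$ spans a face.}
\end{equation}
This suffices, because every assignment that satisfies $\alpha_i$ spans a face, and then (C4) shows that it satisfies $\xi_i$.

For a match $h$ of $\gamma=(\Phi,X,Y)$ over $a$, let $G(h)$ be the graph on $X\cup Y$ that joins two variables when their images form a face. This includes the case of equal images. If $h$ is acyclic, then $G(h)$ is admissible and $h$ maps each of its cliques onto a face. Here we use that a graph stays chordal when a vertex is replaced with a clique of copies.

\emph{Vanishing.} If $f_\gamma(a)\neq0$, then Lemma~\ref{lem:chordal} for the complete graph provides a match. Conversely, let $h$ be a match over $a$. By Theorem~\ref{thm:cover}(a), it projects to an acyclic match $h'$ in some $K_i$, over the projection $a'$ of $a$. Then $N_{\gamma,G(h')}(a')\neq0$ in $K_i$. By Lemma~\ref{lem:chordal}, $f_\gamma(a)=f_\gamma(a')\neq0$.

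\emph{Residues.} Whether an extension $h$ of $a$ is a match depends only on its pattern and its projection to $K_0$. Whether it maps the cliques of $H$ onto faces depends only on its pattern. By Theorem~\ref{thm:cover}(b), the cyclic matches therefore contribute a multiple of $m$ to $\#\gamma(a)$ and to each $N_{\gamma,H}(a)$.

Let $I_H$ be the number of acyclic matches $h$ over $a$ with $G(h)=H$. By Lemma~\ref{lem:chordal}, for every admissible $H$,
\[
f_\gamma(a)\ \equiv_m\ N_{\gamma,H}(a)\ \equiv_m\sum_{H'\supseteq H\text{ admissible}}I_{H'} .
\]
For the complete graph this says $I_H\equiv_mf_\gamma(a)$. Downward induction on the number of edges then gives $I_H\equiv_m0$ for every other admissible $H$. So $\#\gamma(a)\equiv_m\sum_HI_H\equiv_mf_\gamma(a)$, which proves~\eqref{eq:true}.
\end{proof}

\subsection{The characterisation of finite satisfiability}
\label{subsec:char}

Fix a set $C$ of $k+k(k+1)/2$ \emph{colours}. A \emph{type} is a decorated structure $\tau$ compatible with $\Psi$ whose domain $\dom\tau$ is a subset of $C$ of size at most $k$. The domain may be empty, and isomorphic types are not identified. We write $\tau\subseteq\rho$ if $\tau$ is a restriction of $\rho$, and $\tau\prec\rho$ if in addition $\rho$ has exactly one more element. For a set $\cT$ of types, let $\cT_\tau=\{\rho\in\cT:\tau\subseteq\rho\}$.

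A \emph{demand} of $\rho$ is a triple $\Delta=(\gamma,y,a)$, where $\gamma=(\Phi,X,Y)$ is a counter, $y\in Y$, and $a$ maps $X$ onto $\dom\rho$. A type with a demand has fewer than $k$ elements. For $\rho\prec\rho'$ with new element $c$, put
\[
t_\Delta=f^\rho_\gamma(a)-\sum_{b\in\dom\rho}f^\rho_{\gamma^y}(ab)
\qquad\text{and}\qquad
w_\Delta(\rho')=f^{\rho'}_{\gamma^y}(ac).
\]
Thus $t_\Delta$ is the part of~\eqref{eq:sum} that new elements must supply, and $w_\Delta(\rho')$ is what one new element supplies.

\begin{defi}
\label{def:system}
For $\tau\in\cT$, the system $\cZ^{\cT}_\tau$ has a variable $z_\rho$ over $\bbZ_m$ for every $\rho\in\cT_\tau$. It consists of the equation $z_\tau=1$ and, for every $\rho\in\cT_\tau$ and every demand $\Delta$ of $\rho$, the equation
\begin{equation}
\label{eq:system}
\sum_{\rho'\in\cT,\ \rho\prec\rho'}w_\Delta(\rho')\,z_{\rho'}\ =\ t_\Delta\,z_\rho .
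\end{equation}
\end{defi}

Intuitively, $z_\rho$ counts the extensions of type $\rho$ of one fixed tuple of type $\tau$. Equation~\eqref{eq:system} is the sum of the demand $\Delta$ over these extensions.

\begin{defi}
\label{def:bad}
A type $\tau\in\cT$ is \emph{bad} in $\cT$ if one of the following holds.
\begin{enumerate}
\item[(B1)] Some restriction of $\tau$ is not in $\cT$.
\item[(B2)] Some demand $(\gamma,y,a)$ of $\tau$ has $f^\tau_\gamma(a)\neq0$, but $f^\rho_{\gamma^y}(ab)=0$ for all $\rho\in\cT$ with $\rho=\tau$ or $\tau\prec\rho$, and all $b\in\dom\rho$.
\item[(B3)] The system $\cZ^\cT_\tau$ has no solution.
\end{enumerate}
The set $\cT$ is \emph{good} if it is non-empty and none of its members is bad in it.
\end{defi}

\begin{lem}
\label{lem:necessary}
If $\Psi$ has a finite model, then there is a good set of types.
\end{lem}
\begin{proof}
Let $\cA$ be a finite model with its natural decoration, and let $\cT$ be the set of types that embed in $\cA$. This set is non-empty and closed under restrictions. No member satisfies (B2), since a witness in $\cA$ can be given an unused colour.

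For (B3), fix an embedding $h_0$ of $\tau\in\cT$ and a linear order on $A$. Take $\mu$ from Lemma~\ref{lem:words} for the alphabet $L=C\setminus\dom\tau$. Consider the injective extensions $h$ of $h_0$ to at most $k$ colours. Each is an embedding of exactly one type $\rho_h\in\cT_\tau$. Let $\word(h)$ list the colours of $\dom h\setminus\dom\tau$ in the order of their images, and put
\[
z_\rho=\sum_{h\,:\ \rho_h=\rho}\mu(\word(h)).
\]
Then $z_\tau=1$. For a demand $\Delta=(\gamma,y,a)$ of $\rho$, the left side of~\eqref{eq:system} equals
\[
\sum_{h\,:\ \rho_h=\rho}\ \ \sum_{b\in A\setminus h(\dom\rho)}f^\cA_{\gamma^y}\big((h\circ a)b\big)\sum_{c\in C\setminus\dom\rho}\mu\big(\word(h[c\mapsto b])\big).
\]
The word in the innermost sum is $\word(h)$ with $c$ inserted at a position that depends only on $h$ and $b$. Since $\mu$ vanishes on words with a repeated letter, Lemma~\ref{lem:words} shows that this sum is $\mu(\word(h))$. The decoration is natural, so the values $f^\cA_{\gamma^y}((h\circ a)b)$ add up to $t_\Delta$ modulo $m$. The total is therefore $t_\Delta z_\rho$.
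\end{proof}

For the converse we first build an object in which several cells may have the same boundary. Let $\cT$ be good and let $\tau\in\cT$. A \emph{cell system over $\tau$} consists of pairwise disjoint, finite, non-empty sets $U_\rho$ of \emph{cells}, for $\rho\in\cT_\tau$, and surjective \emph{restriction maps} $U_{\rho'}\to U_\rho$, written $s\mapsto s|\rho$, for $\rho\subseteq\rho'$. We require that $|U_\tau|=1$, that $s|\rho=s$ for $s\in U_\rho$, and that $(s|\rho')|\rho=s|\rho$.

For $s\in U_\rho$, let $\deg_s(\rho')$ be the number of cells in $U_{\rho'}$ that restrict to $s$. The cell $s$ is \emph{balanced} if, for every demand $\Delta$ of $\rho$,
\begin{equation}
\label{eq:balanced}
\sum_{\rho'\in\cT,\ \rho\prec\rho'}w_\Delta(\rho')\deg_s(\rho')\ \equiv_m\ t_\Delta .
\end{equation}

\begin{lem}
\label{lem:cells}
If $\cT$ is good, then over every $\tau\in\cT$ there is a cell system in which all cells are balanced.
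\end{lem}
\begin{proof}
We use downward induction on the size of $\tau$. Let $U^\theta$ be such a system over $\theta$, for each $\theta\in\cT_\tau\setminus\{\tau\}$. We take $n_\theta$ copies of $U^\theta$, where $n_\theta$ is chosen below, and one extra cell $*_\rho$ of every type:
\[
U_\rho=\{*_\rho\}\ \cup\ \{(\theta,i,s):\ \tau\subsetneq\theta\subseteq\rho,\ i\in[n_\theta],\ s\in U^\theta_\rho\}.
\]
The restriction of $*_{\rho'}$ to $\rho$ is $*_\rho$. The restriction of $(\theta,i,s)$ to $\rho$ is $(\theta,i,s|\rho)$ if $\theta\subseteq\rho$, and $*_\rho$ otherwise. These maps are surjective and compose correctly, and $U_\tau=\{*_\tau\}$.

Let $z$ solve $\cZ^\cT_\tau$. For $\rho\neq\tau$ we have
\[
|U_\rho|=1+n_\rho+\sum_{\tau\subsetneq\theta\subsetneq\rho}n_\theta\,|U^\theta_\rho|.
\]
So we can choose the numbers $n_\rho\in\{0,\ldots,m-1\}$, smaller types first, such that $|U_\rho|\equiv_mz_\rho$ for all $\rho\in\cT_\tau$.

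A cell $(\theta,i,s)$ has the same degrees as $s$ has in $U^\theta$, so it is balanced. Now add up~\eqref{eq:balanced} over all $s\in U_\rho$. The result is the congruence $\sum_{\rho'}w_\Delta(\rho')|U_{\rho'}|\equiv_mt_\Delta|U_\rho|$, which holds by~\eqref{eq:system}. Since~\eqref{eq:balanced} holds for all cells of $U_\rho$ other than $*_\rho$, it also holds for $*_\rho$.
\end{proof}

\begin{lem}
\label{lem:sufficient}
If there is a good set of types, then there is a local model.
\end{lem}
\begin{proof}
A good set $\cT$ contains a type with empty domain. Take the cell system over it given by Lemma~\ref{lem:cells}. For $s\in U_\rho$ and $S\subseteq\dom\rho$, let $s|S$ be the restriction of $s$ to the type that $\rho$ induces on $S$. This type is in $\cT$ because (B1) fails. Choose an integer $n\equiv_m1$ and an injection $\code$ from the cells to $\bbZ_n$.

We separate cells with the same boundary by checksums. Consider pairs $(c,x)$, where $c\in C$ and $x$ assigns a value $x(S)\in\bbZ_n$ to every $S\subseteq C$ with $c\in S$. A set $\{(c,x_c):c\in\dom\rho\}$ \emph{lies over} $s\in U_\rho$ if
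\[
\sum_{c\in S}x_c(S)=\code(s|S)\qquad\text{for all non-empty }S\subseteq\dom\rho .
\]
A set lies over at most one cell, and its subsets lie over the restrictions of that cell. Let the faces of $K$ be the sets that lie over some cell, and let the vertices be their members. A face over $s\in U_\rho$ carries the copy of $\rho$ given by the colours. These structures agree on subfaces.

It remains to check~\eqref{eq:sum}. Let $a$ span the face $\sigma$ over $s\in U_\rho$, and let $\Delta$ be the corresponding demand of $\rho$. Every face $\sigma\cup\{b\}$ with $b\notin\sigma$ lies over a cell $s'\in U_{\rho'}$ with $\rho\prec\rho'$ and $s'|\rho=s$. Conversely, fix such a cell $s'$. The equations for $b=(c,x)$ determine $c$ and the values $x(S)$ with $S\subseteq\dom\rho'$, and they leave the other values free. So the number of such $b$ is a power of $n$, which is $1$ modulo $m$. By~\eqref{eq:balanced}, the two sides of~\eqref{eq:sum} agree modulo $m$.

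If the left side of~\eqref{eq:sum} is zero, then so is the right side, by (C3). If it is not zero, then the right side has a non-zero summand, because (B2) fails and the restriction maps are surjective.
\end{proof}

Lemmas~\ref{lem:model}, \ref{lem:necessary} and~\ref{lem:sufficient} together give the characterisation.

\begin{thm}
\label{thm:char}
The sentence $\Psi$ has a finite model if and only if there is a good set of types.
\end{thm}

\subsection{The algorithm}
\label{subsec:algo}

\begin{algo}
\label{alg}
On input $\Psi$ in normal form:
\begin{enumerate}
\item Let $\cT$ be the set of all types.
\item While some type is bad in $\cT$, delete it from $\cT$.
\item Accept if and only if $\cT$ is non-empty.
\end{enumerate}
\end{algo}

If the algorithm accepts, then the final set is good. Conversely, let $\cT'\subseteq\cT$ be good. We show that no $\tau\in\cT'$ is bad in $\cT$. This is clear for (B1) and (B2). For (B3), extend a solution of $\cZ^{\cT'}_\tau$ by zeros. If $\rho\notin\cT'$, then no extension of $\rho$ is in $\cT'$, so the equations for $\rho$ read $0=0$. Hence no member of a good set is ever deleted. By Theorem~\ref{thm:char}, the algorithm accepts exactly the sentences that have a finite model.

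\subsection{The complexity analysis of Algorithm~\ref{alg}}
\label{subsec:complexity}

\begin{lem}
\label{lem:time}
Let every matrix of $\Psi$ have at most $e$ atoms. Algorithm~\ref{alg} runs in time $2^{B}$, where $B=2^e\cdot k^{O(k)}\cdot|\Psi|^{O(1)}$.
\end{lem}
\begin{proof}
There are at most $|\Psi|\,2^e3^k$ counters, and $\log m=O(|\Psi|)$. A type consists of a subset of $C$ and at most $k^k$ values for each predicate and each counter. So types can be written with $B$ bits, for a bound $B$ of the stated form. They can be listed and checked for compatibility in time $2^{O(B)}$. Each system $\cZ^\cT_\tau$ has size $2^{O(B)}$. It becomes a system of linear equations over $\bbZ$ after adding one variable per equation, and such systems can be solved in polynomial time~\cite{KB79}. Every round of the loop deletes a type.
\end{proof}

\begin{thm}
\label{thm:main}
The finite satisfiability problems of $\gfm$ and $\gnm$ are $\TEXP$-complete. For $\gfm$ over vocabularies of any fixed maximal arity $w\geq2$, the problem is $\EXP$-complete.
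\end{thm}
\begin{proof}
The upper bounds follow from Lemmas~\ref{lem:nf} and~\ref{lem:time}. For $\gfm$ of bounded arity, both $e$ and $k$ are bounded. The lower bounds hold without counting: finite satisfiability is $\TEXP$-hard for $\gf$ and $\EXP$-hard for $\gf$ of arity two~\cite{Gra99}, and it is $\TEXP$-hard for the guarded negation fragment~\cite{BCS15}.
\end{proof}

\begin{rem}
The $\TEXP$ bound also holds with constant symbols. Convert the sentence to normal form and try all ways of identifying constants. Then split each variable into cases: it equals one of the constants, or none of them. A conjunct becomes a conjunction, an existential formula becomes a disjunction, and a counting term becomes a sum. An atom with constants becomes a truth value or an atom over a new predicate of smaller arity. The resulting sentence speaks about the possibly empty set of unnamed elements. It has exponential length, but $k$ and $e$ have not grown, so Lemma~\ref{lem:time} still gives a doubly exponential bound.

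The negation of a union of conjunctive queries is a conjunct in normal form. So finite entailment of such queries from a database and a sentence of $\gfm$ or $\gnm$ is in $\TEXP$ as well.
\end{rem}

\section{Other counting quantifiers}
\label{sec:other}

\subsection{Counting without guards}

For a prime $p$, let $\gf[p]$ be the logic that contains the atoms and is closed under Boolean connectives, guarded existential quantifiers, and all congruences whose modulus is a power of $p$. The bodies of these congruences are arbitrary formulas of $\gf[p]$, and neither their free nor their bound variables need a guard.

\begin{thm}
\label{thm:unguarded}
For every prime $p$, finite satisfiability of $\gf[p]$ is decidable.
\end{thm}
\begin{proof}
Call an expression \emph{integral} if it is a rational linear combination of terms $\#_{\bar y}[\beta]$ with $\beta$ quantifier-free, and it takes only integer values on finite structures. The tuple $\bar y$ may be empty. Integral expressions are effectively closed under integer linear combinations and summation over a variable. They are closed under products, since $\#_{\bar y}[\beta]\cdot\#_{\bar z}[\beta']=\#_{\bar y\bar z}[\beta\wedge\beta']$ after renaming bound variables. Hence they are also closed under $g\mapsto\binom gj$.

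For each formula $\varphi$ without existential quantifiers, we construct an integral $g_\varphi$ with the same free variables that is congruent modulo $p$ to the truth value of $\varphi$. For an atom, take the term with empty $\bar y$. For negation and conjunction, take $1-g_\varphi$ and $g_\varphi g_\psi$.

Consider a congruence $\sum_i\lambda_i\#_{\bar y_i}[\varphi_i]\equiv_d\delta$, where $d$ is a power of $p$. The power $g_{\varphi_i}^d$ is congruent to the truth value of $\varphi_i$ modulo $d$. So the congruence holds if and only if $d$ divides
\[
g=\sum_i\lambda_i\sum_{\bar y_i}g_{\varphi_i}^d-\delta .
\]
By Vandermonde's identity, $\binom n{d-1}$ modulo $p$ has period $d$ in $n\in\bbZ$. It is $1$ for $n=d-1$ and $0$ for $0\leq n<d-1$. So we can take $\binom{g-1}{d-1}$.

If $N$ is a common denominator of the coefficients of $g_\varphi$, then $\varphi$ is equivalent to $Ng_\varphi\equiv_{Np}N$. This is a single congruence with quantifier-free bodies.

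Now take an innermost subformula $\exists\bar y\,(\alpha\wedge\varphi)$, with free variables $\bar x$, and write $\varphi$ as such a congruence $\cP$. Replace the subformula with a fresh atom $P(\bar x)$. With another fresh atom $P'(\bar x,\bar y)$, add the conjuncts
\[
\forall\bar x\bar y\,\big(\alpha\to(\cP\to P)\big),\qquad
\forall\bar x\,(P\to\exists\bar y\,P'),\qquad
\forall\bar x\bar y\,\big(P'\to(\alpha\wedge\cP)\big).
\]
They force $P$ to be equivalent to the subformula, and they are in normal form. When no existential quantifier is left, the remaining sentence is one congruence, which we guard with $\top$. We exclude the empty structure and apply Algorithm~\ref{alg}.
\end{proof}

\subsection{The dichotomy}

\begin{thm}
\label{thm:dichotomy}
Let $\cQ$ be a finite set of Presburger relations. If every member of $\cQ$ is modular, then finite satisfiability of $\gf(\cQ)$ is $\TEXP$-complete. Otherwise it is undecidable.
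\end{thm}
\begin{proof}
The first statement follows from Lemmas~\ref{lem:nf} and~\ref{lem:time} and the lower bound for $\gf$.

Suppose $Q\in\cQ$ is not modular, and take $S$ and $r$ from Lemma~\ref{lem:line}. To simplify notation, assume $S=\{j:(j,e_2,\ldots,e_n)\in Q\}$. Let $e=\max(1,e_2,\ldots,e_n)$.

We first write a sentence that forces a binary predicate $F_1$ to be the graph of a function. It uses fresh binary predicates $F_2,\ldots,F_r,G$ and a fresh predicate $J$ of arity $e+1$. Its first part says, in $\gf$, that $F_1,\ldots,F_r$ are pairwise disjoint and contained in $G$, and that every element has an $F_i$-successor for each $i$. Its second part, with $\bar u=u_1,\ldots,u_e$, is
\[
\forall x\,\exists\bar u\ \Big(J(x,\bar u)\wedge\bigwedge_{i<j}u_i\neq u_j\wedge\bigwedge_iJ(u_i,\bar u)\wedge\bigwedge_{I\subseteq[r]}\pm\,Q(t_I,s_2,\ldots,s_n)\Big),
\]
where
\[
t_I=\#_y\Big[G(x,y)\wedge\bigvee_{i\in I}F_i(x,y)\Big],\qquad
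s_j=\#_y\Big[J(y,\bar u)\wedge\bigvee_{i\leq e_j}y=u_i\Big],
\]
and the conjunct for $I$ is negated exactly when $|I|\notin S$.

The term $s_j$ has value $e_j$. The term $t_I$ has value $\sum_{i\in I}n_i$, where $n_i\geq1$ is the number of $F_i$-successors of $x$. Lemma~\ref{lem:line} gives $n_1=1$, as required. Conversely, every function on a finite set with at least $\max(r,e)$ elements expands to a model. Choose $F_2,\ldots,F_r$ to be functions such that all $r$ values at each point are different, and let $G$ and $J$ be full.

The rest is a tiling argument, as in~\cite{Gra99}. It is undecidable whether a finite set of Wang tiles admits a doubly periodic tiling of the plane~\cite{GK72}. Given such a set, force $H$, $V$ and $D$ to be the graphs of functions $h$, $v$ and $g$. With fresh ternary predicates $T_1,T_2$, add
\begin{align*}
&\forall xy\,\big(H(x,y)\to\exists z\,(T_1(x,y,z)\wedge V(y,z)\wedge D(x,z))\big),\\
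&\forall xy\,\big(V(x,y)\to\exists z\,(T_2(x,y,z)\wedge H(y,z)\wedge D(x,z))\big).
\end{align*}
These say that $v\circ h=g=h\circ v$. Finally, state in $\gf$ that every element carries exactly one tile and that the tiles match along $H$ and $V$.

A doubly periodic tiling gives a model on a large enough torus. Conversely, in a finite model there is $N\geq1$ with $h^{2N}=h^N$ and $v^{2N}=v^N$. An element $a$ in the image of $h^Nv^N$ is fixed by both $h^N$ and $v^N$. So the tiles of the elements $h^iv^j(a)$ form a doubly periodic tiling.
\end{proof}

\section{Concluding remarks}
\label{sec:conclusion}

With two variables, the guarded fragment admits all local Presburger constraints. Without a bound on the number of variables, it admits exactly the congruences and emptiness tests, and these do not raise the complexity of finite satisfiability.

Three questions remain open here. First, Theorem~\ref{thm:unguarded} relies on a single prime, and we do not know whether unguarded quantifiers modulo $2$ and modulo $3$ can be nested freely inside $\gf$. Second, we do not know whether the bodies of congruences in $\gnm$ may contain unguarded existential quantifiers. Third, we have not treated infinite structures, where a count can be infinite, as in the semantics of~\cite{LT24}.

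\end{document}
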